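# Joint Input/Output and Control Configuration Selection with Heterogeneous Costs and Bounded Wiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the joint choice of actuators, sensors and feedback links that leaves a structured linear system without structurally fixed modes. Pequito, Kar and Aguiar solved this problem for unit costs and devices that may be wired to any number of states. We allow arbitrary actuation and sensing costs, forbidden states, a budget of feedback links, and limits on the number of states per actuator and per sensor, with no assumption on the dynamics. If both limits are at least two, the problem separates exactly into an input problem and an output problem, and is solved in $O(n^3)$ operations for $n$ states. If exactly one limit equals one, separation can fail, but the problem remains polynomial. If both equal one, it is NP-hard even for unit costs, although one extra link always suffices to attain the separated cost. In particular, sparsest feedback selection with dedicated inputs and outputs is NP-hard, and can be solved efficiently to within one link.

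## I. INTRODUCTION

In a large plant, an actuator can usually drive only a few state variables and a sensor can read only a few. Some variables are also far more expensive to reach than others. This raises three questions:

1. Can the actuated variables and the measured variables be chosen independently?
2. How many feedback links does a given choice require?
3. When can an optimal design be computed efficiently?

We answer them for structured systems, in which only the zero patterns of the matrices are known. The design requirement is the absence of *structurally fixed modes* (SFMs), which is the condition for generic pole assignment by dynamic feedback with the chosen information pattern.

### Problem Statement

Let $\bar A\in\{0,1\}^{n\times n}$ be the pattern of the plant $\dot x=Ax$, with state set $\mathcal X$. A *design* is a triple $(\bar B,\bar K,\bar C)$ of input, feedback and output patterns for which the closed loop has no SFMs. The numbers of inputs and outputs are free. We write $\|\cdot\|_0$ for the number of non-zero entries, and call the non-zero entries of $\bar K$ *links*.

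▷ *Sparsest feedback selection problem*

$\mathcal P_K$: Given a structurally controllable and observable system $(\bar A,\bar B,\bar C)$, find a design $(\bar B,\bar K,\bar C)$ minimizing $\|\bar K\|_0$. ⋄

For integers $d_u,d_y\ge1$, a design is *admissible* if each input drives at most $d_u$ states and each output measures at most $d_y$ states. A limit of one means that the devices are *dedicated*.

Let $c_u,c_y:\mathcal X\to[0,\infty]$ be costs, where $\infty$ marks a forbidden state. Each connection from an input to $x$ costs $c_u(x)$, and $c_u(\bar B)$ denotes the total. Define $c_y(\bar C)$ likewise.

▷ *Minimum cost joint selection problem*

$\mathcal P(d_u,d_y)$: Given $\bar A$, $c_u$, $c_y$ and a budget $k$, find a design attaining

$$\Phi(k)=\min\{c_u(\bar B)+c_y(\bar C):\ (\bar B,\bar K,\bar C)\text{ is admissible},\ \|\bar K\|_0\le k\}.\qquad\diamond$$

Throughout, $\min\emptyset=\infty$. If each link has price $\kappa\ge0$, the least total cost is $\min_k(\Phi(k)+\kappa k)$. The jointly sparsest problem $\mathcal P_2$ of [1] is the case $c_u=c_y=1$, $\kappa=1$, $d_u=d_y=n$.

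### Related Work

Pequito, Kar and Aguiar [1, Theorem 10 and Corollary 3] solved $\mathcal P_2$ in $O(n^3)$ operations. They treated dedicated devices only without feedback, and proposed heterogeneous actuation, sensing and communication costs as further research. Input selection alone has since been solved with forbidden states [2] and with costs [3], and its cardinality-constrained version has a matroid description [4].

Selecting devices and links from a prescribed collection is NP-hard, but polynomial when $\bar A$ is irreducible [5]. Problem $\mathcal P_K$ is NP-hard for non-dedicated devices [6]. With dedicated devices, feedback selection is NP-hard when links have unequal costs [7].

The closest work concerns dedicated devices and equal link costs. For $\bar B=\bar C=I_n$, Carvalho et al. [8] minimized the number of links for each of the two conditions of Theorem 2 separately. They also asserted NP-hardness of $\mathcal P_K$. Moothedath, Chaporkar and Belur [9] showed that this reduction is inconclusive. Its instances are *structurally cyclic*, meaning that disjoint cycles cover the states, and [9] solves such instances by the strong connectivity augmentation of Eswaran and Tarjan [10]. That result does not cover plants that are not structurally cyclic.

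The idea of building a sparse feedback pattern from minimum input and output sets goes back to Sezer [11]. We rely on the accounts of that work in [1] and [9]; according to [1], its characterization does not cover all cases. Our proofs use the augmentation argument of [10] and the common matching idea of [1, Lemma 4].

### Main Contributions

Let $\Lambda(k)$, defined in (1), be the cost obtained by optimizing the input side and the output side independently. We prove that $\Phi(k+1)\le\Lambda(k)\le\Phi(k)$ for every plant, and classify the joint problem for all wiring limits.

| Wiring limits | Result | Complexity |
|---|---|---|
| Both at least 2, or one at least $n$ | $\Phi=\Lambda$ | $O(n^3)$ |
| Exactly one equal to 1 | Explicit formula for $\Phi$, which may exceed $\Lambda$ | $O(n^5)$ |
| Both equal to 1 | NP-hard, even for unit costs | $O(n^3)$ with one extra link |

The first row extends the optimal value and the algorithmic conclusion of [1] to arbitrary costs and bounded wiring, at the same complexity. The last row shows that the cyclicity assumption of [9] cannot be removed unless P = NP. For unlimited wiring we also handle arbitrary pairwise communication costs, which answers the concluding question of [1] in its original model.

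Section II collects known results. Section III treats $\mathcal P_K$, Section IV proves the separation theorem, and Section V treats dedicated devices. Algorithms and an example follow in Sections VI and VII, and Section VIII concludes. All proofs are in the Appendix.

## II. PRELIMINARIES AND TERMINOLOGY

The digraph $\mathcal D(\bar A)$ has an edge $x_j\to x_i$ whenever $\bar A_{ij}=1$. Adding input and output vertices, with their *actuation* and *sensing* edges, gives $\mathcal D(\bar A,\bar B,\bar C)$. Adding the links, directed from outputs to inputs, gives the *closed-loop digraph*.

We write $v\leadsto w$ if $v$ reaches $w$ by a path, possibly of length zero. A vertex reaches a set if it reaches one of its members. A strongly connected component (SCC) of $\mathcal D(\bar A)$ is a *source* if no edge enters it and a *sink* if no edge leaves it. These are the non-top and non-bottom linked SCCs of [1].

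A *matching* $M$ is a set of edges of $\mathcal D(\bar A)$ with distinct tails and distinct heads. Let $U_R(M)$ be the set of states with no incoming edge of $M$, and $U_L(M)$ the set with no outgoing edge of $M$. Then $M$ partitions $\mathcal X$ into cycles and paths from $U_R(M)$ to $U_L(M)$. These paths, which may be single vertices, are called *stems*. Put

$$m=\min_M|U_R(M)|,\qquad \hat m=\max(m,1).$$

The plant is structurally cyclic exactly when $m=0$.

The next lemma combines the augmenting path theorem with the Mendelsohn–Dulmage theorem [12]; see also [1, Lemma 4].

**Lemma 1 (Common matching).** For any matchings $M_1,M_2$ there is a maximum matching $M$ with $U_R(M)\subseteq U_R(M_1)$ and $U_L(M)\subseteq U_L(M_2)$. It can be found in $O(n^3)$ operations. ⋄

### A. Structural Controllability and Observability

**Theorem 1 ([1, Theorem 7]).** The pair $(\bar A,\bar B)$ is structurally controllable if and only if every source SCC contains a driven state and, for some matching $M$, the states of $U_R(M)$ are driven by distinct inputs. The dual statement, with sink SCCs and $U_L(M)$, characterizes structural observability. ⋄

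By Lemma 1, it does not matter whether $M$ is required to be maximum.

**Definition 1.** A set $H\subseteq\mathcal X$ is a *feasible input set* if it meets every source SCC and contains $U_R(M)$ for some matching $M$. A set $T\subseteq\mathcal X$ is a *feasible output set* if it meets every sink SCC and contains $U_L(M)$ for some matching $M$. ⋄

### B. Structurally Fixed Modes

**Theorem 2 ([13]).** The closed loop has no SFMs if and only if its digraph satisfies both of the following:

- a) every state lies in an SCC that contains a link;
- b) some family of vertex-disjoint cycles covers all states. ⋄

## III. SOLUTION TO PROBLEM $\mathcal P_K$ WITHIN ONE LINK

We first describe the links responsible for condition b).

**Definition 2 (Linked pair).** Let $M$ be a matching. Choose distinct inputs driving the states of $U_R(M)$ and distinct outputs measuring the states of $U_L(M)$, one device per state. The chosen sets $(I,J)$ of inputs and outputs form a *linked pair*, of size $|I|=|J|\ge m$. ⋄

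A device is *connected* if it is incident with a link. For $\bar B=\bar C=I_n$, part (i) below appears in [8].

**Lemma 2.**

- (i) Condition b) holds if and only if the links contain a perfect matching from $J$ to $I$ for some linked pair $(I,J)$.
- (ii) Every design contains $\hat m$ pairwise disjoint links, and its connected devices alone make the plant structurally controllable and observable. ⋄

The following lemma says when the links used for b) can also serve a) without waste.

**Lemma 3 (Closing the loop).** Let $(\bar A,\bar B,\bar C)$ be structurally controllable and observable, with $p$ inputs and $q$ outputs, each wired to at least one state. Let $(I,J)$ be a linked pair of size $j$, and let $k\ge\max(p,q)$. There is a design $(\bar B,\bar K,\bar C)$ with at most $k$ links in each of the following cases:

- (i) $j=0$ or $j=\min(p,q)$.
- (ii) Both of the following hold in $\mathcal D(\bar A,\bar B,\bar C)$:
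  - (α) $p<k$, or some input outside $I$ reaches $J$;
  - (β) $q<k$, or some input in $I$ reaches an output outside $J$. ⋄

**Theorem 3 (Sparsest feedback).** In $\mathcal P_K$, let $p^*$ be the least number of the given inputs that ensure structural controllability. Define $q^*$ dually, and put $\mu=\max(p^*,q^*)$. The optimal number of links is $\mu$ or $\mu+1$. It is $\mu$ if $m=0$ or $\min(p^*,q^*)=m$. ⋄

## IV. SOLUTION TO PROBLEM $\mathcal P(d_u,d_y)$

In the joint problem, we also choose how states are grouped on devices. Room for two states per device is enough to enforce (α) and (β).

**Theorem 4 (Joint realization).** Let $H$ and $T$ be any feasible input and output sets, and put

$$p=\max(\hat m,\lceil |H|/d_u\rceil),\qquad q=\max(\hat m,\lceil |T|/d_y\rceil).$$

There is an admissible design with $p$ inputs, $q$ outputs and at most $\max(p,q)+1$ links that drives each state of $H$ once, measures each state of $T$ once, and has no other actuation or sensing edges.

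The number of links can be reduced to $\max(p,q)$ if $\min(d_u,d_y)\ge2$, if $m=0$, or if $\min(p,q)=m$.

Conversely, an admissible design whose connected devices drive exactly $H$ and measure exactly $T$ has at least $p$ inputs, $q$ outputs and $\max(p,q)$ links. ⋄

Thus, when both limits are at least two, a single design minimizes the numbers of actuators, sensors and links for the given $H$ and $T$.

Let $F_u(\ell)$ be the least value of $c_u(H)=\sum_{x\in H}c_u(x)$ over feasible input sets with $|H|\le\ell$. Define $F_y(\ell)$ dually, and put

$$\Lambda(k)=\begin{cases}F_u(d_uk)+F_y(d_yk),&k\ge\hat m,\\ \infty,&k<\hat m.\end{cases}\tag{1}$$

**Theorem 5 (Separation).** For every plant, all costs, all wiring limits and every $k$,

$$\Phi(k+1)\le\Lambda(k)\le\Phi(k).$$

Moreover, $\Phi(k)=\Lambda(k)$ if $\min(d_u,d_y)\ge2$, if $\max(d_u,d_y)\ge n$, if $m=0$, or if $k\le m$. ⋄

Since $\Lambda$ is constant for $k\ge n$, only budgets $k\le n+1$ need to be considered.

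**Remark 1.** For unit costs and $d_u=d_y=n$, Theorem 5 gives the optimal value $F_u(n)+F_y(n)+\hat m$ of $\mathcal P_2$ found in [1]. That paper also describes all optimal feedback patterns in its setting. We do not attempt such an enumeration here. ⋄

**Corollary 1 (Heterogeneous communication costs).** Suppose that $n$ inputs and $n$ outputs are available, $d_u=d_y=n$, and the link from output $y$ to input $u$ costs $w(y,u)\in[0,\infty]$. Let $\omega$ be the least cost of $\hat m$ pairwise disjoint links. The least total cost of a design is

$$F_u(n)+F_y(n)+\omega,$$

and an optimal design can be found in $O(n^3)$ operations. ⋄

## V. DEDICATED INPUTS AND OUTPUTS

Suppose first that only one side is dedicated. By duality, take $d_u=d\ge2$ and $d_y=1$. In view of Theorem 5, we may assume $k>m\ge1$. We show that one of three kinds of design is optimal.

The first kind uses fewer than $k$ actuators. Its cost is

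$$\Phi_1(k)=F_u(d(k-1))+F_y(k).$$

In the second kind, an additional driven state $h$ reaches the end $t$ of a stem. Let $\bar A^t$ be obtained by deleting all edges leaving $t$. Its matchings are exactly the matchings $M$ of $\mathcal D(\bar A)$ with $t\in U_L(M)$. Define two minima over sets of at most $\ell$ states:

- $F_u^{h,t}(\ell)$ is the least $c_u$-cost of a set that contains $U_R(M)$ for some matching $M$ of $\mathcal D(\bar A^t)$ and meets every source SCC of $\mathcal D(\bar A)$ not containing $h$.
- $F_y^t(\ell)$ is the least $c_y$-cost of a set that contains $U_L(M')$ for some matching $M'$ of $\mathcal D(\bar A^t)$ and meets every sink SCC of $\mathcal D(\bar A)$.

With reachability taken in $\mathcal D(\bar A)$, put

$$\Phi_2(k)=\min_{h\leadsto t}\big[c_u(h)+F_u^{h,t}(dk-1)+F_y^t(k)\big].$$

The third kind closes a single stem on itself and treats the rest of the plant separately. Let $[r,t]=\{x\in\mathcal X:r\leadsto x\leadsto t\}$. Let $\Lambda_Z$ denote (1) for the subsystem induced on $Z\subseteq\mathcal X$. Put

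$$\Phi_3(k)=\min_{(r,t)}\big[c_u(r)+c_y(t)+\Lambda_{\mathcal X\setminus[r,t]}(k-1)\big].$$

Here $(r,t)$ ranges over the pairs such that $[r,t]\ne\mathcal X$ and some matching has $U_R=\{r\}$ and $U_L=\{t\}$.

**Theorem 6 (One dedicated side).** If $d_u=d\ge2$, $d_y=1$ and $k>m\ge1$, then

$$\Phi(k)=\min\{\Phi_1(k),\Phi_2(k),\Phi_3(k)\}.\qquad\diamond$$

When both sides are dedicated, deciding whether the extra link is needed becomes intractable.

**Theorem 7 (Two dedicated sides).** The following problems are NP-hard, even for plants with $m=1$:

- (i) $\mathcal P(1,1)$ with unit costs;
- (ii) minimizing $\|\bar B\|_0+\|\bar C\|_0+\|\bar K\|_0$ over designs with dedicated inputs and outputs;
- (iii) deciding whether the optimum of $\mathcal P_K$ is $\mu$ or $\mu+1$ when $\bar B=\bar C=I_n$. ⋄

For $m=0$ all three are polynomial, by Theorems 3, 5 and 8. Hardness therefore begins at the smallest possible value of $m$.

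## VI. ALGORITHMIC PROCEDURE AND COMPLEXITY ANALYSIS

All one-sided minima above are instances of a single assignment problem. The construction adapts those of [1] and [3] and is included for completeness.

**Lemma 4.** Consider a digraph on $\mathcal X$, disjoint non-empty sets $N_1,\dots,N_\beta\subseteq\mathcal X$, and costs $c:\mathcal X\to[0,\infty]$. For each $\ell$, we seek a cheapest set of at most $\ell$ states that meets every $N_i$ and contains $U_R(M)$ for some matching $M$. These problems can be solved for all $\ell$ together in $O(n^3)$ operations. The same holds with $U_L$ in place of $U_R$. ⋄

**Algorithm 1: Computing a design of cost $\Lambda(k)$**

*Input:* $\bar A$, $c_u$, $c_y$, $d_u$, $d_y$ and $k$.

- **Step 1.** Compute the reachability relation and the source and sink SCCs.
- **Step 2.** Compute $F_u$ and $F_y$ by Lemma 4. Stop if $\Lambda(k)=\infty$. Otherwise take sets $H$ and $T$ attaining (1).
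- **Step 3.** Find a maximum matching $M$ with $U_R(M)\subseteq H$ and $U_L(M)\subseteq T$.
- **Step 4.** Assign $H$ and $T$ to devices as in the proof of Theorem 4, and add links as in the proof of Lemma 3.

**Theorem 8 (Correctness and complexity).**

- (i) Algorithm 1 takes $O(n^3)$ operations. If $\Phi(k)<\infty$, it returns an admissible design of cost at most $\Phi(k)$ with at most $k+1$ links. In the equality cases listed in Theorem 5, it uses at most $k$ links and is optimal.
- (ii) If exactly one wiring limit equals one, $\mathcal P(d_u,d_y)$ can be solved in $O(n^5)$ operations.
- (iii) With dedicated devices, $\mathcal P_K$ can be solved to within one link in $O(n^3)$ operations.

Consequently, unless P = NP, problem $\mathcal P(d_u,d_y)$ is polynomially solvable if and only if $(d_u,d_y)\ne(1,1)$. ⋄

## VII. ILLUSTRATIVE EXAMPLE

Take eight states $a,b,z,g,g',s_1,s_2,f$, with self-loops at $z,s_1,s_2,f$ and edges

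$$a\to b,\quad a\to z\to g,\quad s_1\to g,\quad s_2\to g,\quad g\to g'\to g,\quad g\to f.$$

Here $m=1$. The sources $H=\{a,s_1,s_2\}$ and the sinks $T=\{b,f\}$ are feasible sets. We minimize $\|\bar B\|_0+\|\bar C\|_0+\|\bar K\|_0$.

| $(d_u,d_y)$ | Inputs | Outputs | Links | $\min_k(\Lambda(k)+k)$ | Optimum |
|---|---|---|---|---|---|
| $(8,8)$ | $\{a,s_1,s_2\}$ | $\{b,f\}$ | 1 | 6 | 6 |
| $(2,2)$ | $\{a,s_1\},\{s_2\}$ | $\{b,f\}$ | 2 | 7 | 7 |
| $(2,1)$ | $\{a,s_1\},\{s_2\}$ | $\{b\},\{f\}$ | 3 | 7 | 8 |
| $(1,1)$ | $\{a\},\{s_1\},\{s_2\}$ | $\{b\},\{f\}$ | 4 | 8 | 9 |

In each row, the output measuring $f$ feeds every input, and the output measuring $b$ feeds the input driving $a$.

To meet the lower bound in the last two rows, a design would have to wire exactly $H$ and $T$, once each, and give each input exactly one link. Every cycle cover would then contain the cycle $g\to g'\to g$ and the edge $a\to b$. The cycle through $a$ cannot visit $s_1$ or $s_2$, since they lead only to $g$.

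Hence the input driving $a$ would receive its only link from the dedicated output at $b$. Then $z$ could not reach $a$, its only other predecessor, and condition a) would fail at $z$. So separation can fail as soon as one side is dedicated.

## VIII. CONCLUSIONS AND FURTHER RESEARCH

Actuated and measured variables can be optimized independently, for arbitrary costs and dynamics, whenever each device may be wired to two states. With dedicated devices, independent optimization loses at most one link. The exact optimum remains efficiently computable unless both sides are dedicated, in which case it is NP-hard.

Two questions remain. One is whether the $O(n^5)$ bound can be lowered to $O(n^3)$. The other is how well the problem can be approximated when bounded wiring is combined with pairwise communication costs.

## APPENDIX

### Proof of Lemma 2

(i) Given covering cycles, let $M$ be the set of their state-to-state edges. This is a matching. On its cycle, each state of $U_R(M)$ is preceded by an input, and each state of $U_L(M)$ is followed by an output. These devices are distinct, so they form a linked pair $(I,J)$. They are the only devices on the cycles, so the links on the cycles match $J$ onto $I$.

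Conversely, take $M$, the device edges defining $(I,J)$, and a perfect matching from $J$ to $I$. Together they give every vertex of $\mathcal X\cup I\cup J$ in-degree and out-degree one. This proves b).

(ii) Part (i) gives at least $m$ disjoint links, and a) gives at least one. The inputs in $I$ are connected and satisfy the matching condition of Theorem 1.

By a), each source SCC meets a closed walk containing a link. This walk enters the SCC from an input, and that input is connected. Theorem 1 gives structural controllability. Observability is dual. ∎

### Proof of Lemma 3

We use the following form of the argument of Eswaran and Tarjan [10].

*Claim.* Let $h_1,\dots,h_r$ and $t_1,\dots,t_r$, with $r\ge1$, be lists of vertices of a digraph, with repetitions allowed. Suppose every vertex is reachable from some $h_i$ and reaches some $t_l$. Then adding at most $r$ edges of the form $t_l\to h_i$ makes the digraph strongly connected.

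To prove this, choose an inclusion-maximal family of index pairs $(i_1,l_1),\dots,(i_s,l_s)$ with distinct first indices, distinct second indices, and $h_{i_e}\leadsto t_{l_e}$ for all $e$. The hypothesis gives $s\ge1$. Add the edges $t_{l_e}\to h_{i_{e+1}}$ cyclically. All chosen vertices now lie in one SCC $S$.

By maximality, each $h_i$ with an unchosen index reaches a chosen $t_l$, and hence reaches $S$. Likewise, each $t_l$ with an unchosen index is reachable from $S$. Pair the unchosen indices arbitrarily and add the corresponding $r-s$ edges. All listed vertices now lie in one SCC, and therefore so do all vertices. This proves the claim.

Under the hypotheses of the lemma, every vertex of $\mathcal D(\bar A,\bar B,\bar C)$ is reachable from an input and reaches an output.

If $j=0$, condition b) already holds. Apply the claim to the lists of all inputs and all outputs, padded to length $k$ by repetition. The closed loop is strongly connected, so a) holds.

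Now let $j\ge1$. The linked pair extends the stems of its matching to $j$ disjoint input-to-output paths. Join them cyclically with $j$ links. This creates a cycle $\Gamma$ containing $I\cup J$, and b) holds by Lemma 2. If $j=k$, every device lies on $\Gamma$, so the closed loop is strongly connected and we are done.

Suppose $j<k$. Then case (i) implies case (ii). Indeed, if $j=q$, then $q<k$ gives (β). Also, either $p<k$ or there is an input outside $I$, and such an input reaches an output, necessarily in $J$. This gives (α). The case $j=p$ is symmetric.

So assume (ii). List the inputs outside $I$, and pad the list to length $k-j$ with an input from $I$. Padding occurs exactly when $p<k$. Form the list of outputs in the same way.

By (α), some listed input reaches $\Gamma$. By (β), $\Gamma$ reaches some listed output. Hence, with the $j$ links in place, every vertex is reachable from a listed input and reaches a listed output. The claim gives strong connectivity with at most $k-j$ further links. ∎

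### Proof of Theorem 3

By Lemma 2(ii), a design has at least $p^*$ connected inputs and $q^*$ connected outputs. It therefore has at least $\mu$ links.

For the upper bound, retain minimum sets of inputs and outputs. By minimality, each retained device is wired to a state. Theorem 1 and Lemma 1 give a linked pair of size $m$ among these devices. Lemma 3(ii) applies with $k=\mu+1$. In the two special cases, Lemma 3(i) applies with $k=\mu$. ∎

### Proof of Theorem 4

By Lemma 1, there is a maximum matching $M$ with $H_0=U_R(M)\subseteq H$ and $T_0=U_L(M)\subseteq T$. Place the states of $H_0$ on distinct inputs and those of $T_0$ on distinct outputs. Call these the *base* devices. They form a linked pair of size $m$.

Distribute the remaining states among the $p$ inputs and $q$ outputs, respecting the limits. Any such distribution leaves no input empty. This is clear if $p=\hat m$, and otherwise follows from $|H|>d_u(p-1)$. The same holds for outputs.

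By Theorem 1, the hypotheses of Lemma 3 hold. Case (ii) gives a design with at most $\max(p,q)+1$ links. Case (i) gives $\max(p,q)$ links if $m=0$ or $\min(p,q)=m$.

It remains to treat $d_u,d_y\ge2$ with $p,q>m\ge1$. Then $|H|>d_u(p-1)\ge2m$, so $|H\setminus H_0|\ge2$. Similarly, $|T\setminus T_0|\ge2$. Every state reaches $T$ and is reachable from $H$.

We claim that there are distinct $h_1,h_2\in H$ and distinct $t_1,t_2\in T$ with

$$h_1\leadsto t_1,\qquad h_2\leadsto t_2,\qquad h_1\notin H_0,\qquad t_2\notin T_0.$$

Choose $h\in H\setminus H_0$, then $t\in T$ with $h\leadsto t$, and then $t'\in T\setminus T_0$ different from $t$.

- If some $h'\in H\setminus\{h\}$ reaches $t'$, take $(h_1,t_1,h_2,t_2)=(h,t,h',t')$.
- Otherwise, $h$ reaches $t'$ and no other member of $H$ does. Choose $h''\in H\setminus H_0$ different from $h$, and $t''\in T$ with $h''\leadsto t''$. Then $t''\ne t'$. Take $(h_1,t_1,h_2,t_2)=(h'',t'',h,t')$.

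Put $h_1$ and $t_2$ on non-base devices. Put $h_2$ and $t_1$ on base devices, unless they are already there. The limits permit this because $d_u,d_y\ge2$. Complete the distribution arbitrarily.

Now $h_1\leadsto t_1$ gives (α), and $h_2\leadsto t_2$ gives (β). Lemma 3(ii) applies with $k=\max(p,q)$.

For the converse, the number of connected inputs is at least $\hat m$ by Lemma 2, and at least $|H|/d_u$ by admissibility. Each has its own incoming link. The output side is dual. ∎

### Proof of Theorem 5

Consider an admissible design with at most $k$ links. By Lemma 2 and Theorem 1, we have $k\ge\hat m$, and the states driven by connected inputs form a feasible input set. This set has at most $d_uk$ elements and cost at most $c_u(\bar B)$. Together with the dual statement, this gives $\Lambda(k)\le\Phi(k)$.

If $\Lambda(k)=\infty$, nothing more is needed. Otherwise apply Theorem 4 to sets attaining (1). Since $p,q\le k$, we obtain $\Phi(k+1)\le\Lambda(k)$.

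The same theorem uses at most $k$ links if $\min(d_u,d_y)\ge2$ or $m=0$. If $m\ge1$, each of the conditions $\max(d_u,d_y)\ge n$ and $k\le m$ forces $\min(p,q)=m$, so again $k$ links suffice. ∎

### Proof of Corollary 1

Lemma 2(ii) bounds the three costs below by $F_u(n)$, $F_y(n)$ and $\omega$.

Apply Theorem 4 to sets attaining $F_u(n)$ and $F_y(n)$. It gives a design with $\hat m$ inputs, $\hat m$ outputs and $\hat m$ links. These links are disjoint by Lemma 2(ii). Relabel the devices so that the links become a set attaining $\omega$. This changes neither the actuation cost nor the sensing cost.

Computing $\omega$ is a minimum cost bipartite matching problem of prescribed cardinality, solvable in $O(n^3)$ operations. The remaining work is that of Algorithm 1. ∎

### Proof of Theorem 6

For the three upper bounds, we may assume that the value in question is finite. Base devices are as in the proof of Theorem 4.

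*Proof that $\Phi(k)\le\Phi_1(k)$.* Take $H,T$ attaining $\Phi_1(k)$, and use the notation of the proof of Theorem 4. Then $p\le k-1$ and $q=|T|\le k$. If $q=m$, Lemma 3(i) applies.

Otherwise, some state of $H$ reaches $T\setminus T_0$. Put it on a base input, which is possible since $d\ge2$, and complete the distribution. Then (β) holds, and (α) holds because $p<k$.

*Proof that $\Phi(k)\le\Phi_2(k)$.* Take states $h,t$ and sets $H_1,T$ attaining $\Phi_2(k)$. Lemma 1, applied to $\bar A^t$, gives a matching $M$ with

$$U_R(M)\subseteq H_1,\qquad t\in U_L(M)\subseteq T.$$

Put $j=|U_R(M)|$, so that $1\le j\le|T|\le k$. The sets $H_1\cup\{h\}$ and $T$ are feasible.

Form a list consisting of $H_1$ and one additional entry $h$, which may repeat a member of $H_1$. It has at most $dk$ entries. If it has at most $d(k-1)$, then $\Phi_2(k)\ge\Phi_1(k)\ge\Phi(k)$. So assume that it has more.

Give each state of $T$ its own output. We distribute the list over $k$ inputs, placing the entries $U_R(M)\subseteq H_1$ on $j$ distinct base inputs. Call the other entries *spare*; they include the additional $h$. No distribution respecting the limit $d$ leaves an input empty. If two copies of $h$ share an input, they give a single edge, which does not increase the cost.

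If $j=|T|$, Lemma 3(i) applies. Otherwise $j\le k-1$, and the number of spare entries is at least $d(k-1)+1-j\ge j+1\ge2$. Some entry reaches the non-empty set $T\setminus U_L(M)$.

- If an entry other than the additional $h$ does so, put it on a base input, unless it is already there. Put the additional $h$ on a non-base input.
- Otherwise, put the additional $h$ on a base input, and put another spare entry on a non-base input. That entry reaches $T$ but not $T\setminus U_L(M)$, so it reaches $U_L(M)$.

Complete the distribution. In both cases (α) and (β) hold, and Lemma 3 applies.

*Proof that $\Phi(k)\le\Phi_3(k)$.* Take $(r,t)$ attaining $\Phi_3(k)$, with its matching $M$, and put $Z=\mathcal X\setminus[r,t]$. The stem of $M$ lies in $[r,t]$. Each cycle of $M$ lies entirely in $[r,t]$ or entirely in $Z$. Hence the subsystem on $Z$ is structurally cyclic.

By Theorem 5, that subsystem has a design of cost $\Lambda_Z(k-1)$ with at most $k-1$ links. Add an input at $r$, an output at $t$, and a link between them. Every state of $[r,t]$ lies on a closed walk through this link, so a) holds. Condition b) holds by Lemma 2.

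*Proof of the lower bound.* Suppose $\Phi(k)<\infty$. Among optimal designs, take one with $\|\bar B\|_0$ minimum. Discard inputs that drive nothing, together with their links, and then discard unconnected devices. At most $k$ inputs and $k$ outputs remain.

The driven states form a feasible input set. The measured states form a feasible output set $T$ with $|T|\le k$. If $\|\bar B\|_0\le d(k-1)$, the cost is at least $\Phi_1(k)$.

So assume $\|\bar B\|_0>d(k-1)$. Then there are exactly $k$ inputs, each with exactly one link. Take a matching $M$ and a linked pair $(I,J)$ from Lemma 2(i), of size $j\ge1$. Call an actuation edge *spare* if it is not one of the $j$ actuation edges defining this pair.

Suppose a spare edge ends at a state $h$ that reaches some $t\in U_L(M)$ in $\mathcal D(\bar A)$. The ends of the other actuation edges form a set allowed in $F_u^{h,t}(dk-1)$, and $T$ is allowed in $F_y^t(k)$. The cost is then at least $\Phi_2(k)$.

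Suppose there is no such edge. Put

$$W=I\cup J\cup\{x\in\mathcal X:\ x\text{ reaches }U_L(M)\text{ in }\mathcal D(\bar A)\}.$$

No closed-loop edge enters $W$, for the following reasons:

- An input in $I$ receives its only link from $J$.
- An output in $J$ is dedicated, so it measures only a state of $U_L(M)$.
- A state in $W$ has all its state predecessors in $W$, and receives no spare edge.

Consequently, every closed walk lies in $W$ or avoids $W$.

A spare edge leaving an input of $I$ would end outside $W$, and so would lie on no closed walk. Deleting it would preserve a) and b) without raising the cost, contrary to minimality. Each input in $I$ therefore drives exactly one state, and

$$d(k-1)<\|\bar B\|_0\le j+d(k-j).$$

This gives $j(d-1)<d$, so $j=1$. Write $U_R(M)=\{r\}$ and $U_L(M)=\{t\}$.

By a), each state in $W$ lies on a closed walk through the only input in $W$. It is therefore reachable from $r$ in $\mathcal D(\bar A)$. Thus $W\cap\mathcal X=[r,t]$. The set $Z=\mathcal X\setminus[r,t]$ is non-empty, because $k\ge2$ and the other inputs drive states outside $W$.

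Deleting $W$ preserves every closed walk through a state of $Z$. It leaves an admissible design for the subsystem on $Z$ with at most $k-1$ links, whose cost is at least $\Lambda_Z(k-1)$. The deleted edges cost at least $c_u(r)+c_y(t)$. The original cost is therefore at least $\Phi_3(k)$. ∎

### Proof of Theorem 7

We reduce from Set Splitting, which is NP-complete [14, Problem SP4]. An instance consists of non-empty sets $S_1,\dots,S_R\subseteq\{1,\dots,N\}$. The question is whether there is a set $L\subseteq\{1,\dots,N\}$ such that every $S_\rho$ meets both $L$ and its complement.

Create states $a,b,g,g'$, states $s_i,f_i$ for $0\le i\le N$, and states $z_\rho,w_\rho$ for $1\le\rho\le R$. Put a self-loop at every state except $a,b,g,g'$, and add the following edges:

- $a\to b$, $\ g\to g'\to g$, and $s_0\to g\to f_0$;
- $s_i\to f_i$ for $1\le i\le N$;
- $a\to z_\rho$ and $w_\rho\to g$ for every $\rho$;
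- $z_\rho\to f_i$ and $s_i\to w_\rho$ whenever $i\in S_\rho$.

Put $k=N+2$. The source SCCs are the $k$ singletons $a,s_0,\dots,s_N$. The sink SCCs are the $k$ singletons $b,f_0,\dots,f_N$.

The self-loops, the cycle on $g,g'$ and the edge $a\to b$ form a matching with $U_R=\{a\}$ and $U_L=\{b\}$. Since $a$ has no incoming edge, $m=1$. The sources and the sinks are feasible sets, so $\mu=k$ when $\bar B=\bar C=I_n$.

*A splitting gives a design.* Suppose $L$ splits all the sets. Put a dedicated input at each source and a dedicated output at each sink.

Join the paths $a\to b$ and $s_i\to f_i$, for $i\in L$, cyclically by links into a cycle $\Gamma$. Join the paths $s_0\to g\to f_0$ and $s_i\to f_i$, for $i\in\{1,\dots,N\}\setminus L$, into a second cycle $\Gamma'$. This uses $k$ links.

Each $z_\rho$ lies in the SCC of $\Gamma$, because $S_\rho$ meets $L$. Each $w_\rho$ lies in the SCC of $\Gamma'$, because $S_\rho$ meets the complement of $L$. The latter SCC also contains $g'$. Hence a) holds. Condition b) is met by $\Gamma$, the cycle on $g,g'$, and the self-loops at all remaining states.

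*A design gives a splitting.* Take a design with dedicated devices and at most $k$ links. By Lemma 2(ii), each of the $k$ sources is driven by a connected input, and these inputs are distinct. Each therefore has exactly one link, and no other input has any. The same holds for outputs and sinks.

After suppressing the device vertices, the closed loop is $\mathcal D(\bar A)$ together with edges $v\to\pi(v)$, where $\pi$ is a bijection from the sinks to the sources.

Consider a cycle cover. The only predecessor and the only successor of $g'$ is $g$, so $g\to g'\to g$ is one of its cycles. The only predecessor of $b$ is $a$, so another of its cycles, $\Gamma$, contains $a\to b$.

The cycle $\Gamma$ uses no self-loop and avoids $g$. It therefore avoids $s_0$ and every $w_\rho$, whose only other successor is $g$. After a sink it moves to a source, and after $s_i$ it must move to $f_i$. Hence, for some $L\subseteq\{1,\dots,N\}$,

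$$V(\Gamma)=\{a,b\}\cup\{s_i,f_i:i\in L\}.$$

Put $W=V(\Gamma)\cup\{z_1,\dots,z_R\}$. The unique feedback edge into each source in $W$ lies on $\Gamma$. All predecessors of $b$, of the $z_\rho$, and of the $f_i$ with $i\in L$ also lie in $W$. Thus no edge enters $W$, and every closed walk lies in $W$ or avoids it.

By a), each $z_\rho$ and each $w_\rho$ lies on a closed walk containing other vertices. For $z_\rho\in W$, this walk contains a successor $f_i\in W$ of $z_\rho$, so $i\in S_\rho\cap L$. For $w_\rho\notin W$, it contains a predecessor $s_i\notin W$ of $w_\rho$, so $i\in S_\rho\setminus L$. Hence $L$ splits all the sets.

This proves (i). It also proves (iii), since the design built from a splitting uses at most one input and one output per state.

Finally, every dedicated design has $\|\bar B\|_0,\|\bar C\|_0,\|\bar K\|_0\ge k$, and the design built from a splitting attains all three bounds. The optimum in (ii) is therefore $3k$ exactly when a splitting exists. ∎

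### Proof of Lemma 4

Put $\gamma_i=\min_{x\in N_i}c(x)$. If $\ell<\beta$ or some $\gamma_i=\infty$, the value is $\infty$. Otherwise write $\ell=\beta+r$; it suffices to consider $0\le r\le n$.

Consider the problem of assigning each state $x$ to a distinct supplier of one of three kinds:

- a state $x'$ with $x'\to x$, at cost $0$;
- a node $\nu_i$ with $x\in N_i$, at cost $c(x)-\gamma_i$;
- one of $r$ spare nodes, at cost $c(x)$.

Given an assignment of cost $V$, let $H$ contain the states assigned to the last two kinds of supplier. For each unused $\nu_i$, add a cheapest state of $N_i$. Then $H$ meets every $N_i$, has at most $\beta+r$ elements, and costs at most $V+\sum_i\gamma_i$. The assignments of the first kind form a matching $M$ with $U_R(M)\subseteq H$.

Conversely, take an allowed set $H$ and its matching $M$. Assign one state of $H\cap N_i$ to $\nu_i$ for each $i$, the other states of $H$ to spare nodes, and each state outside $H$ to its predecessor in $M$. This assignment costs $c(H)-\sum_i\gamma_i$. The two problems are therefore equivalent.

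To solve them for all $r$, keep $n$ spare nodes and forbid all but $r$ of them from supplying states. Add zero-cost dummy columns to make the problem square, of order $O(n)$, and give forbidden entries a sufficiently large cost.

The Hungarian method solves the case $r=0$ in $O(n^3)$ operations. Increasing $r$ changes one row. After unassigning that row and resetting its dual variable to a feasible value, one $O(n^2)$ augmentation restores optimality. The total is $O(n^3)$.

Reversing all edges gives the statement for $U_L$. ∎

### Proof of Theorem 8

(i) Correctness follows from Theorems 4 and 5. Steps 1–3 take $O(n^3)$ operations, by graph search and Lemmas 1 and 4. Step 4 works on a digraph with $O(n)$ vertices. It needs only reachability tables and a greedy choice of the maximal family in the claim of Lemma 3, so it also takes $O(n^3)$ operations.

(ii) If $m=0$ or $k\le m$, use (i). Otherwise use Theorem 6. Each of $\Phi_2$ and $\Phi_3$ ranges over at most $n^2$ pairs of states. Each pair requires at most one matching test and two applications of Lemma 4. The total is $O(n^5)$, and the proof of Theorem 6 constructs an optimal design.

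(iii) Give cost $1$ to the states that have a given input and cost $\infty$ to the others, and do the same for outputs. Lemma 4 then finds minimum sets of inputs and outputs. The construction in the proof of Theorem 3 uses at most $\mu+1$ links.

The final assertion follows from (i), (ii) and Theorem 7. ∎
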